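\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\nc}[1]{N\!C_{#1}}
\newcommand{\gnc}[2]{N\!C_{#1}^{(#2)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\low}{low}

\title[EL-Shellability and Invariant Noncrossing Partitions]{EL-Shellability and Invariant Noncrossing Partitions Associated with Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The poset of $m$-divisible noncrossing partitions of an irreducible well-generated complex reflection group is acted on by Armstrong's cyclic group and by diagram automorphisms. We prove that the subposet fixed by any of these symmetries is EL-shellable once a greatest element is adjoined. The trivial symmetry gives M\"uhle's theorem. In general, Springer theory attaches to the fixed subposet a reflection group that need not be well-generated. Every irreducible complex reflection group of rank at least three arises in this way, including $G_{31}$ and the groups $G(pe,e,\nu)$. As an application we determine the homotopy type of the subposets fixed by Armstrong's action.
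\end{abstract}

\maketitle

\section{Introduction}
Kreweras' lattice of noncrossing partitions \cite{Kre} has an analogue $\nc{W}$ for every well-generated complex reflection group $W$, namely the interval below a Coxeter element $\gamma$ in absolute order \cite{Bes,BrW}. Armstrong \cite{Arm} extended it to the poset $\gnc{W}{m}$ of \emph{$m$-divisible noncrossing partitions}. He also defined an automorphism $\theta$ of this poset with $\theta^{mh}=1$, where $h$ is the Coxeter number. For the symmetric group $\mathfrak S_n$, this automorphism rotates a polygon with $mn$ vertices. Further automorphisms come from the unitary transformations $\sigma$ that normalize $W$ and commute with $\gamma$, such as the diagram automorphisms of $G(e,e,n)$.

We show that EL-shellability survives the passage to the fixed points of any of these symmetries.

\begin{theorem}\label{thm:main}
Let $W$ be an irreducible well-generated complex reflection group with Coxeter element $\gamma$. Let $m\geq1$ and $j\in\Z$, and let $\sigma$ be a unitary transformation that normalizes $W$ and commutes with $\gamma$. The subposet of $\gnc{W}{m}$ fixed by $\sigma\theta^{j}$, with a greatest element adjoined, is graded and EL-shellable.
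\end{theorem}

Each fixed subposet is attached to a reflection subquotient of $W$ in the sense of Lehrer and Springer \cite{LS}. As we explain in Remark~\ref{rem:groups}, these include:
\begin{itemize}
\item the group $W$ itself, for the trivial symmetry;
\item the group $G_{31}$, for $W=E_8$ and a power of $\theta$ of order four;
\item the group $G(pe,e,\nu)$ with $p,e\geq2$, for $W=G(e,e,p\nu)$.
\end{itemize}
The last two items are all the irreducible groups of rank at least three that are not well-generated. In this sense Theorem~\ref{thm:main} removes the hypothesis of well-generation from the following result, which is its case $m=1$, $j=0$, $\sigma=1$.

\begin{theorem}[{\cite[Theorem~1.3]{Mu}}]\label{thm:muehle}
If $W$ is well-generated, then $\nc{W}$ is EL-shellable.
\end{theorem}

For real groups this is due to Athanasiadis, Brady and Watt \cite{ABW}. The extension to $\gnc{W}{m}$ is due to Armstrong and Thomas \cite[Section~3.7]{Arm} for real groups and to M\"uhle \cite{Mu} in general. Later work has studied compatible orders \cite{MR}, affine Coxeter groups \cite{PS} and quasi-Coxeter elements \cite{CPZ}. Bessis and Reiner \cite{BR} showed that the fixed points of a power of $\theta$ in $\nc{W}$ are the noncrossing partitions of a smaller well-generated group. The fixed points in $\gnc{W}{m}$ have been counted \cite{Kim,KM}, and related sets underlie Bessis' Garside groupoids \cite[Section~11]{Bes}. As far as we know, their shellability has not been established before.

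The difficulty is that a fixed subposet is usually not of the form $\gnc{W'}{m'}$. The labeling of Armstrong and Thomas singles out one of the $m$ coordinates, and $\theta$ permutes the coordinates. We keep their idea of placing the label of the edges into the greatest element in the middle of the order, but we need new labelings for the other edges. Our proof is case-by-case and uses Theorem~\ref{thm:muehle}. It requires no further computer calculation.

\smallskip

Section~\ref{sec:prelim} collects background. In Section~\ref{sec:ideal} we describe the fixed subposet through an order ideal $I$, and we treat small ranks uniformly. We label $I$ for the infinite families in Section~\ref{sec:infinite} and for the remaining groups in Section~\ref{sec:exceptional}. Section~\ref{sec:divisible} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:applications} contains applications.

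\section{Preliminaries}\label{sec:prelim}

\subsection{Complex Reflection Groups}
Throughout, $W\leq U(V)$ is an irreducible well-generated reflection group of rank $n$ with degrees $d_1\leq\dots\leq d_n=h$. We fix a \emph{Coxeter element} $\gamma$, that is, an element with an $\exp(2\pi i/h)$-eigenvector $\mathbf v$ lying on no reflecting hyperplane. Only one degree equals $h$, this eigenspace is a line, and the centralizer of $\gamma$ in $W$ is $\langle\gamma\rangle$; see \cite{Bes,Spr}. We write $w^{\sigma}=\sigma^{-1}w\sigma$ and $\Mov(w)=\operatorname{im}(1-w)$.

We use the classification of reflection cosets \cite[Proposition~3.13]{BMM} in the following form. If $n\geq3$ and $\sigma\notin\C^{\times}W$ normalizes $W$, then up to conjugacy one of the following holds:
\begin{enumerate}[(a)]
\item $W=G(e,e,n)$ and $\sigma\in\C^{\times}G(e,1,n)$;
\item $W=G(3,3,3)$;
\item $W=D_4$ or $W=F_4$, and $\sigma$ lies in $\C^\times W\sigma'$ for a graph automorphism $\sigma'$ of order $3$ or $2$, respectively.
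\end{enumerate}

\subsection{Noncrossing Partitions and Their Symmetries}
Let $\ell$ be the reflection length, and put $u\leq v$ if $\ell(u)+\ell(u^{-1}v)=\ell(v)$. The interval $\nc{W}=[\e,\gamma]$, where $\e$ is the identity, is a lattice graded by $\ell(u)=\dim\Mov(u)$. The map $K(u)=u^{-1}\gamma$ is an order-reversing bijection of $\nc{W}$. The Hurwitz moves $(s,t)\mapsto(t,s^{t})$ act transitively on the reduced reflection factorizations of $\gamma$. See \cite{Bes} for these facts.

Call $(w_1,\dots,w_m)$ \emph{admissible} if $w_1\cdots w_m\leq\gamma$ and $\ell(w_1\cdots w_m)=\sum\ell(w_i)$.

\begin{lemma}\label{lem:pairs}
For $w_1,\dots,w_m\in\nc{W}$ the following are equivalent:
\begin{enumerate}[(i)]
\item $(w_1,\dots,w_m)$ is admissible;
\item $w_l\leq K(w_i)$ for all $i<l$;
\item $t\leq K(s)$ for all $i<l$ and all reflections $s\leq w_i$, $t\leq w_l$.
\end{enumerate}
\end{lemma}
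\begin{proof}
A pair $(u,v)$ is admissible if and only if $v\leq K(u)$. In that case $\Mov(uv)=\Mov(u)\oplus\Mov(v)$, so $uv=u\vee v$. In particular, each element is the join of the reflections below it. The claim follows by induction, since $K$ turns joins into meets.
\end{proof}

The poset $\gnc{W}{m}$ consists of the admissible $m$-tuples, ordered componentwise. This is the orientation in which Armstrong and Thomas constructed their labeling. The convention of \cite{Mu} is the dual one, which gives the same order complex. We extend each tuple to a sequence $(w_i)_{i\in\Z}$ by $w_{i+m}=w_i^{\gamma}$. The automorphism $\theta$ replaces $w_i$ by $w_{i+1}$, and $\sigma$ replaces $w_i$ by $\sigma w_i\sigma^{-1}$.

\subsection{EL-Shellability of Graded Posets}
An \emph{EL-labeling} of a bounded graded poset assigns elements of a totally ordered set to the cover relations, subject to one condition. Every interval must have exactly one maximal chain with strictly increasing labels, and this chain must lexicographically precede all the others \cite{Bj,BjW}. Tuples used as labels are ordered lexicographically. We write $\widehat P$ for the poset $P$ with a new greatest element $\hat1$.

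For an edge-labeling $\lambda$ and $u<v$, let $\low(u,v)$ be the least label of an edge $u\lessdot a$ with $a\leq v$.

\begin{lemma}\label{lem:local}
Suppose that the following hold for all $u<v$.
\begin{enumerate}[(E1)]
\item Exactly one atom $a_0$ of $[u,v]$ has $\lambda(u,a_0)=\low(u,v)$. If $a_0\neq v$, then $\low(a_0,v)>\low(u,v)$.
\item Every other atom $a$ of $[u,v]$ has $\low(a,v)\leq\lambda(u,a)$.
\end{enumerate}
Then $\lambda$ is an EL-labeling.
\end{lemma}
\begin{proof}
By (E1), always taking the least label gives an increasing chain that is lexicographically first. By induction, an increasing chain through an atom $a$ continues with the label $\low(a,v)$. Hence (E2) forces $a=a_0$.
\end{proof}

\section{An Order Ideal of Noncrossing Partitions}\label{sec:ideal}

\subsection{The Setup}
Let $F$ be the fixed subposet in Theorem~\ref{thm:main}. Put $k=\gcd(j,m)$, $p=m/k$ and $q=j/k$, and choose integers $a,b$ with $aq+bp=1$. Define
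\begin{align*}
L&=\{w\in\nc{W}\mid w^{\sigma^{p}}=w^{\gamma^{q}}\},\qquad \varphi(w)=w^{\sigma^{a}\gamma^{b}},\\
I&=\{u\in L\mid(u,\varphi(u),\dots,\varphi^{p-1}(u))\text{ is admissible}\}.
\end{align*}
For $w\in L$ we have $\varphi^p(w)=w^{\gamma}$ and $\varphi^q(w)=w^{\sigma}$. By Lemma~\ref{lem:pairs}, $I$ is an order ideal of the lattice $L$. If $p=1$, then $I=L$.

\begin{lemma}\label{lem:fixed}
Taking the first $k$ coordinates identifies $F$ with the poset of admissible tuples $(w_1,\dots,w_k)\in L^k$ whose product lies in $I$.
\end{lemma}
\begin{proof}
We always have $w_{i+kp}=w_i^{\gamma}$, and the tuple is fixed if and only if $w_{i+kq}=w_i^{\sigma}$ for all $i$. Shifting by $kpq$ in two ways shows that $w_i\in L$. Shifting by $k=akq+bkp$ shows that $w_{i+k}=\varphi(w_i)$. Conversely, these two conditions imply both relations. Finally, $w_1\cdots w_m=u\varphi(u)\cdots\varphi^{p-1}(u)$ with $u=w_1\cdots w_k$.
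\end{proof}

Similar reductions are used for counting in \cite{KM}. Most of this article is devoted to the following statement.

\begin{theorem}\label{thm:ideal}
The poset $\widehat I$ is graded and EL-shellable.
\end{theorem}

\subsection{The Rank}
Rescale $\sigma$ so that $\sigma\mathbf v=\mathbf v$. Then $\sigma$ has finite order, and its action on $W$ is unchanged. Put $\xi=\exp(2\pi iq/ph)$, and let $X$ be the fixed locus of $\xi\sigma$ on $V/W$. We may choose basic invariants that are eigenvectors of $\xi\sigma$, so $X\cong\C^r$ for some $r$. If $\sigma=1$, then $r$ is the number of degrees divisible by the order of $\xi$.

\begin{proposition}\label{prop:rank}
Every maximal chain of $I$ has length $r$. If $r=2$, then $I\setminus\{\e\}$ is connected.
\end{proposition}

We recall what we need from \cite[Sections~5--7]{Bes}; see also \cite{Dou}. The basic invariants $f_1,\dots,f_n$ are coordinates on $V/W$, and the discriminant is monic of degree $n$ in $f_n$. For $x\in V/W$, let $\Lambda(x)$ be the multiset of those $z\in\C$ for which adding $z$ to the last coordinate of $x$ gives a zero of the discriminant. Along this line, the quotient map $V\to V/W$ has a monodromy homomorphism $\rho_x:\pi_1(\C\setminus\Lambda(x))\to W$. The base point lies far up the imaginary axis. It is lifted to the sheet determined by $\mathbf v$, so that a large circle $\partial$ has monodromy $\gamma$.

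A \emph{distinguished system} consists of one simple loop around each point of $\Lambda(x)$, the loops being disjoint apart from the base point and having product $\partial$. The following hold.
\begin{enumerate}[(L1)]
\item The map $\Lambda$ is a finite morphism, and $\Lambda(zx)=z^h\Lambda(x)$ for scalars $z$.
\item For a loop $\omega$ avoiding $\Lambda(x)$, the value $\rho_x(\omega)$ is locally constant in $x$.
\item Fix a multiset $Z$ of $n$ points and a distinguished system for it. Evaluating $\rho_x$ on the system is a bijection from $\Lambda^{-1}(Z)$ to the admissible tuples with product $\gamma$ whose lengths are the multiplicities in $Z$. This is \cite[Theorem~7.20]{Bes}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
The map $\sigma$ preserves the discriminant and fixes the $f_n$-axis pointwise. Since $f_n$ is the only basic invariant of degree $h$, it commutes with translations along that axis. It also preserves the chosen sheet. Hence $\Lambda(\sigma x)=\Lambda(x)$ and $\rho_{\sigma x}=\sigma\rho_x\sigma^{-1}$. By (L1), if $x\in X$, then $\Lambda(x)$ is invariant under rotation by $2\pi/p$.

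Let $Z$ be a multiset with this symmetry, and suppose that its nonzero points form $s$ orbits. Cut the plane into $p$ congruent sectors along rays that avoid these points. Choose loops $\omega_{1,0},\dots,\omega_{s,0}$ around the points of one sector, joined to the base point along $\partial$. Let $\omega_{i,l}$ be the loop obtained from $\omega_{i,0}$ by rotating through $l$ sectors. We orient the numbering so that the loops with $0\leq l<p$, taken sector by sector and preceded by a loop around $0$ if $0\in Z$, form a distinguished system. Then $\omega_{i,l+p}=\partial^{-1}\omega_{i,l}\partial$.

Moving $x$ to $\xi x$ along a circular arc rotates $\Lambda(x)$ through $q$ sectors. By (L2) and (L3), a point $x\in\Lambda^{-1}(Z)$ therefore lies in $X$ if and only if
\[
\rho_x(\omega_{i,l+q})=\rho_x(\omega_{i,l})^{\sigma}\qquad\text{for all }i,l.
\]
(The direction of the shift can be read off from the case where $p=q=1$ and $\sigma$ is the rescaled $\gamma$, in which every point is fixed.) As in Lemma~\ref{lem:fixed}, this says that $w_i=\rho_x(\omega_{i,0})$ lies in $L$ and that $\rho_x(\omega_{i,l})=\varphi^l(w_i)$. Thus the points of $X$ over $Z$ correspond to the chains
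\[
\e<w_1<w_1w_2<\dots<w_1\cdots w_s
\]
in $I$ for which the $\ell(w_i)$ are the multiplicities of the $s$ orbits.

A chain of length $s$ in $I$ thus gives an $s$-dimensional family of multisets in $\Lambda(X)$, so $s\leq r$. Since $\Lambda$ is finite, the points of $X$ with fewer than $r$ nonzero orbits form a proper algebraic subset. Its complement $X^{\circ}$ is dense and connected.

Take a maximal chain of length $s$, a corresponding point $x$, and a nearby point of $X^\circ$. If $s<r$, then in passing to the nearby point either an orbit splits or a new orbit leaves the origin. By (L2), in the first case some $w_i$ factors further in $L$. In the second case $w_1\cdots w_s$ lies strictly below an element of $I$. Both contradict maximality, so $s=r$.

Now let $r=2$ and $x\in X^\circ$. Changing the loops within a sector changes $(w_1,w_2)$ by Hurwitz moves. Turning the sectors past a point changes it by $(w_1,w_2)\mapsto(w_2,\varphi(w_1))$ or by the inverse of this move. Hence the component of $I\setminus\{\e\}$ that contains $w_1$, $w_2$ and $w_1w_2$ depends only on $x$. It is locally constant by (L2), and therefore constant on $X^\circ$. Every maximal chain comes from a point of $X^\circ$, so there is only one component.
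\end{proof}

\subsection{Two Consequences}
Proposition~\ref{prop:rank} shows that $\widehat I$ is graded. It also settles two cases of Theorem~\ref{thm:ideal}.

\begin{corollary}\label{cor:small}
If $r\leq2$, then $\widehat I$ is EL-shellable.
\end{corollary}
\begin{proof}
Give the edges into $\hat1$ the label $2$. If $r=1$, label one edge at $\e$ by $0$ and the others by $3$.

If $r=2$, order the atoms $a_1,\dots,a_s$ so that each $a_i$ with $i\geq2$ shares an upper cover $u_i$ with an earlier atom. Let $u_1$ be any upper cover of $a_1$. Put $\lambda(\e,a_1)=0$, put $\lambda(\e,a_i)=i+2$ for $i\geq2$, and put $\lambda(a_i,u_i)=1$. Label any other edge $a_i\lessdot u$ by $s+3$ if $a_i$ is the first atom below $u$, and by $3$ otherwise. The only increasing chain of $[\e,u]$ passes through its first atom, that of $[a_i,\hat1]$ through $u_i$, and that of $[\e,\hat1]$ through $a_1$ and $u_1$. Each is lexicographically first.
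\end{proof}

\begin{corollary}\label{cor:springer}
If $p=1$ and $\sigma=1$, then $\widehat I$ is EL-shellable.
\end{corollary}
\begin{proof}
Let $W'$ be the centralizer of $\gamma^q$. It acts faithfully on the eigenspace $V'$ of $\gamma^q$ containing $\mathbf v$, as a well-generated reflection group of rank $r$ with Coxeter element $\gamma$ \cite[Lemma~3.1]{BR}. The sets $I=L$ and $\nc{W'}$ coincide by \cite[Lemma~3.3]{BR}. We check that the orders agree.

A maximal chain of $L$ gives an admissible factorization $\gamma=w_1\cdots w_r$ with $\e\neq w_i\in W'$. Then $V'=\bigoplus_i(\Mov(w_i)\cap V')$ with all summands nonzero, so each $w_i$ is a reflection of $V'$. Hurwitz moves preserve admissibility in $W$, so by transitivity every maximal chain of $\nc{W'}$ is a chain of $L$. Thus $L=\nc{W'}$ as posets. Apply Theorem~\ref{thm:muehle}, and give the edge into $\hat1$ the greatest label.
\end{proof}

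\section{EL-Shellability for the Infinite Families}\label{sec:infinite}
In this section we prove Theorem~\ref{thm:ideal} for $n\geq3$ in two situations: $W=G(e,1,N)$ with $e\geq1$, and $W=G(e,e,N+1)$ with $e\geq2$ and $\sigma\in\C^\times G(e,1,N+1)$. We identify $I$ with a poset of periodic partitions of $\Z$, and then label that poset.

\subsection{The Setup}
Let $\zeta=\exp(2\pi i/e)$. Take a basis $v_1,\dots,v_N$, with one more vector $v_*$ in the second situation, and put $v_{i+N}=\zeta v_i$. We may assume that $\gamma v_i=v_{i+1}$ and $\gamma v_*=\zeta^{-1}v_*$.

We use the models of \cite{Kre,Rei,BC}. An element of $\nc{W}$ is a noncrossing partition of the circle $\Z/eN$ that is invariant under adding $N$. For $G(e,e,N+1)$ there is also a point $*$ at the center. If some block is invariant, then $*$ belongs to it. Otherwise $*$ is either alone or attached to one block visible from the center, and in the latter case the element is \emph{asymmetric}. The order is refinement.

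The reflections below $\gamma$ are the \emph{arcs} $[x,y]$ with $x<y<x+N$, which exchange $v_x$ and $v_y$, and the \emph{radii} $[i,*]$ with $i\in\Z/eN$, which exchange $v_i$ and $v_*$. In $G(e,1,N)$ with $e\geq2$ there are diagonal reflections instead of radii. We draw an arc as the $e$ chords from $x+lN$ to $y+lN$.

The element $K([x,y])$ permutes $v_x,\dots,v_{y-1}$ cyclically and acts like a Coxeter element on the remaining basis vectors. The element $K([i,*])$ is the cycle $(v_*,v_{i-N},\dots,v_{i-1})$. This gives the following rules for arcs and radii $s,t$.
\begin{enumerate}[(R1)]
\item If at least one of $s,t$ is an arc, then $t\leq K(s)$ if and only if $s$ and $t$ do not cross after $t$ is turned slightly forward.
\item We have $[i',*]\leq K([i,*])$ if and only if $i-i'\in\{1,\dots,N\}$ modulo $eN$.
\end{enumerate}

The map $w\mapsto w^\gamma$ turns the circle by $-(N+1)$. The map $v_*\mapsto\zeta v_*$ commutes with $\gamma$ and turns the circle by $\pm N$. Modulo scalars, $\sigma$ is a product of powers of these two, so it also acts by turning the circle.

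Hence $L$ consists of the elements invariant under turning by some $s_0$, and $\varphi$ turns by some $-\eta$. With $N'=\gcd(s_0,N)$ we have $p\eta\equiv1\pmod{N'}$. Either $L=\nc{W}$ and $N'=N$, or $L$ contains no asymmetric element and is the noncrossing partition lattice of type $B_{N'}$. If $p=1$, we are therefore done by Theorem~\ref{thm:muehle}. From now on let $p\geq2$.

For $N$ coprime to $p$, let $Q(N,p)$ be the poset of noncrossing partitions of $\Z$ that are invariant under adding $N$ and whose blocks are finite and contained in residue classes modulo $p$. The residue is the \emph{color} of the block. A block $B$ \emph{spans} the integers from $\min B$ to $\max B$. Since it does not cross $B+N$, we have $\max B-\min B<N$.

A block lies \emph{inside} $B$ if it lies between two consecutive elements of $B$. The innermost such $B$ is its \emph{parent}. A block without a parent is \emph{outer}.

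For $p\mid N+1$, let $Q^e(N,p)$ consist of the elements of $Q(N,p)$, either unmarked or with a \emph{marked block}. A marked block is an outer block contained in $p\Z$, taken modulo $peN$. We put $u\leq v$ if $u$ refines $v$ and the marked block of $u$, if there is one, is contained in a marked block of $v$.

\begin{lemma}\label{lem:model}
If $W=G(e,e,N+1)$, $L=\nc{W}$, $N+1=p\nu$ and $\eta\equiv\nu\pmod{eN}$, then $I\cong Q^e(N,p)$. In all other cases $I\cong Q(N',p)$.
\end{lemma}
\begin{proof}
Call a block \emph{central} if it is invariant under a nontrivial turn by a multiple of $N'$. If $u\in L$ has a central block, then so does $\varphi(u)$, while $K(u)$ has none. Hence $u\notin I$.

Suppose that $u\in L$ has no central block and is not asymmetric. For $0\leq l<p$, place the vertex $x$ of $\varphi^l(u)$ at the point $px+l$ of $\Z/peN$. A block $B$ of $u$ then gives the sets $pB+l(1-p\eta)$. Now $1-p\eta$ is $N'$ times an integer coprime to $p$, so altogether we obtain all translates of the sets $pB$ by multiples of $N'$. By Lemma~\ref{lem:pairs} and (R1), we have $u\in I$ if and only if these translates are noncrossing.

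In that case no block contains the center in its convex hull, since it would meet the hull of its translate by $N'$. So the partition lifts to an element of $Q(N',p)$. Conversely, the blocks of color $0$ of an element of $Q(N',p)$ determine $u$.

Now suppose that $I$ contains an asymmetric element. Then $L=\nc{W}$ and $p\eta\equiv N+1\pmod{eN}$. By (R2), each of $\eta,2\eta,\dots,(p-1)\eta$ lies in $\{1,\dots,N\}$ modulo $eN$. Take $1\leq\eta\leq N$. Since $2N\leq eN$, induction gives $(p-1)\eta\leq N$, and then $p\eta=N+1$. So we are in the first case of the lemma.

In that case let $u$ be asymmetric, with $*$ attached to $B$. Rule (R1) says that the partition constructed above is noncrossing and that $pB$ is outer. Then $p|i-i'|<N$ for $i,i'\in B$, so $|i-i'|\leq\nu-1$. Hence $1\leq i-i'+l\nu\leq N$ for $1\leq l<p$, and (R2) holds automatically. We mark $pB$. The resulting bijection preserves refinement in both directions.
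\end{proof}

\subsection{The Labeling}
Write $Q$ for $Q(N,p)$ and $Q^e$ for $Q^e(N,p)$. A cover relation either marks a block, or merges two blocks $B,C$ with $\min B<\min C$, together with their translates.

The \emph{roots} of an element of $Q$ are the outer blocks that span a multiple of $N$. The roots of a marked element of $Q^e$ are the translates of its marked block by multiples of $N$. An unmarked element of $Q^e$ has no roots.

A marking is \emph{principal} if the marked block spans one of $0,N,\dots,(p-1)N$ modulo $peN$. Each unmarked element has exactly one principal marking.

Let $\langle x\rangle\in\{1,\dots,N\}$ be the residue of $x$. We label the edges of $\widehat Q$ and $\widehat{Q^e}$ as follows, and call the first entry of a label its \emph{class}.
\begin{center}
\begin{tabular}{l|l}
Edge & Label\\ \hline
merge, $C$ inside $B$ & $(0,\langle\min C\rangle)$\\
principal marking & $(1)$\\
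merge, $B$ a root, $\max B<\min C$ & $(2,\min C-\min B)$\\
edge into $\hat1$ & $(3)$\\
other merge, no multiple of $N$ in $(\max B,\min C)$ & $(4,\min C-\max B,\langle\min C\rangle)$\\
other marking, of the block $B$ & $(5,\langle\min B\rangle)$\\
any remaining merge & $(6,\min C-\max B,\langle\min C\rangle)$
\end{tabular}
\end{center}
The distinction between nested and side-by-side merges also underlies the two orders on noncrossing partitions studied in \cite{BJV}.

\begin{lemma}\label{lem:low}
Every element of $Q$ or $Q^e$ has an upward edge of class at most $3$.
\end{lemma}
\begin{proof}
An unmarked element of $Q^e$ has its principal marking, and a maximal element has its edge into $\hat1$. Any other element has roots and admits a merge. The merged blocks are a parent and a child, or two children between the same consecutive elements of their parent, or two outer blocks. The first case has class $0$.

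The children between two consecutive elements of a block have consecutive colors, starting with the color after that of the block. So in the second case there are more than $p$ children, and the $p$-th can be merged with the parent.

Outer blocks also have consecutive colors. So in the third case a period contains more than $p$ outer blocks, and a root can be merged with the $p$-th outer block to its right.
\end{proof}

\subsection{The Proof}
\begin{theorem}\label{thm:infinite}
The labeling above is an EL-labeling of $\widehat Q$ and of $\widehat{Q^e}$.
\end{theorem}
\begin{proof}
We verify (E1) and (E2). In each case the \emph{first edge} is the edge at $u$ with the least label. Its uniqueness will be clear from the table.

\smallskip\noindent\emph{Intervals $[u,\hat1]$.}
Let $u$ be non-maximal. By Lemma~\ref{lem:low}, (E2) holds for all edges of class at least $4$.

The edges of class $0$ correspond to the blocks that have the color of their parent. Suppose that there are such blocks. Merging one of them with its parent removes it from this list and leaves the others with their labels. An edge of class $1$ or $2$ leaves all of them on the list. This gives (E1) and (E2).

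Suppose that there are none. If $u$ is an unmarked element of $Q^e$, then the first edge is the principal marking. After it all edges have class at least $2$, and all other edges at $u$ have class at least $4$.

Otherwise the first edge merges a root with the nearest outer block of its color to the right. The blocks that become enclosed have other colors, and later merges of class $2$ have larger labels. This gives (E1). Any other edge of class $2$ encloses a block of the color of the root and so creates an edge of class $0$. This gives (E2).

\smallskip\noindent\emph{Intervals $[u,v]$ with $v\neq\hat1$.}
The \emph{pieces} of a block of $v$ are the blocks of $u$ contained in it. Call a piece \emph{nested} if it lies inside another piece of the same block. Its parent is then also a piece of that block, because $v$ is noncrossing. So the nested pieces correspond to the edges of class $0$ at $u$ in $[u,v]$.

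Suppose that there are nested pieces. Along an edge of class $0$, one of them disappears and the others keep their labels. Along any other edge some nested piece remains. This gives (E1) and (E2).

Now suppose that there are none. The pieces of each block then lie side by side, separated by \emph{gaps}. Merging two non-consecutive pieces creates a nested piece, so (E2) holds for such an edge. It is not the first edge, because merging the left piece with its successor has a smaller label. It remains to consider markings and edges that close a gap. Neither creates a nested piece.

Each gap has a \emph{fixed label} of class $4$ or $6$, given by the table. This is the label for closing it, unless the gap follows a root. In $Q$, a gap that follows a root has fixed class $4$. When a gap is closed, the new roots are the blocks containing the old ones, except possibly in $Q$ for a gap of fixed class $6$. There are three cases.

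(i) \emph{A gap follows a root.} The first edge closes this gap, and afterwards all labels are larger. If another gap is closed instead, the first gap still has class $2$, or else the closed gap had class $6$ and the first gap now has class at most $4$.

(ii) \emph{No gap follows a root, and $v$ is marked only if $u$ is.} The first edge closes the gap with the least fixed label. Afterwards there is still no gap following a root. Indeed, new roots can arise only in $Q$ and only if this label has class $6$, and then all remaining gaps have fixed class $6$. This gives (E1). If another gap is closed instead, the first gap keeps its label or acquires class $2$. This gives (E2).

(iii) \emph{The element $u$ is unmarked and $v$ is marked.} Let $P_1,\dots,P_s$ be the pieces of the marked block $D$ of $v$, from left to right. They are outer in $u$, and the markings at $u$ in $[u,v]$ are those of the $P_i$. Note that $D$ spans at most one multiple of $N$.

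Suppose that the marking of some $P_i$ is principal. It is the first edge, and (E1) holds. After closing a gap, a principal marking is still available. After marking another piece, a gap of $D$ is available, and it has class $2$ or $4$.

Suppose next that no marking is principal and that some gap has class $4$. The first edge closes the least such gap. This creates no principal marking, so (E1) holds. After any other edge, this gap keeps its label or acquires class $2$.

Finally, suppose that no marking is principal and that all gaps have class $6$. Then $s\leq2$. If $s=2$, a multiple of $N$ separates $P_1$ from $P_2$, so $\langle\min P_2\rangle<\langle\min P_1\rangle$. Hence the first edge marks $P_s$, and afterwards all edges have class $6$. If $s=2$, marking $P_1$ creates an edge of class $2$. After closing a gap, a marking is still available, and it has class at most $5$.
\end{proof}

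\begin{example}
For $W=\mathfrak S_5$, $m=2$ and $j=5$ we obtain $I\cong Q(5,2)$. Its ten atoms have the blocks $\{i,i+2\}$ or $\{i,i+4\}$. Its ten maximal elements have the block $\{i,i+2,i+4\}$, or the two blocks $\{i,i+4\}$ and $\{i+1,i+3\}$. The increasing chain of $\widehat I$ passes through $\{0,2\}$ and $\{0,2,4\}$ and has the labels $(2,2)$, $(2,4)$, $(3)$.
\end{example}

\section{EL-Shellability for the Exceptional Cases}\label{sec:exceptional}

\subsection{Reduction to $E_8$}
By Corollary~\ref{cor:small} we may assume $r\geq3$, and hence $n\geq3$. Suppose first that $\sigma\notin\C^\times W$. Case (a) of the classification was treated in Section~\ref{sec:infinite}. The other cases have $r\leq2$:
\begin{itemize}
\item For $G(3,3,3)$, the equality $r=3$ would mean that $\xi\sigma$ acts trivially on $V/W$, and so lies in $W$.
\item For $D_4$, triality multiplies invariants of degrees $2,4,4,6$ by $1,\omega,\omega^2,1$, where $\omega=\exp(2\pi i/3)$. A scalar multiple of it fixes at most one of the first three.
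\item For $F_4$, the graph automorphism multiplies invariants of degrees $2,6,8,12$ by $1,-1,1,-1$. A scalar multiple of it fixes at most one of those of degrees $2,6,12$.
\end{itemize}

So let $W$ be exceptional and $\sigma\in\C^\times W$. Then $\sigma$ acts as a power of $\gamma$, that is, of $\theta^m$. After changing $j$ we may assume $\sigma=1$. By Corollary~\ref{cor:springer} we may assume $p\geq2$.

A maximal element of $I$ has length at least $r$, so $pr\leq n\leq8$. Hence $p=2$, $q$ is odd, and $W$ is one of $G_{34},E_6,E_7,E_8$. Since $h$ is even, the order of $\xi$ is divisible by $4$. The degrees divisible by $4$ are $12,24$ for $G_{34}$, are $8,12$ for $E_6$ and $E_7$, and are $8,12,20,24$ for $E_8$. The only case with $r\geq3$ is therefore $W=E_8$ with $\xi$ of order $4$. Then $\gamma^q=\gamma^{15}=-1$, $L=\nc{W}$ and $\varphi(w)=w^{\gamma^8}$.

\subsection{The Ideal for $G_{31}$}
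We work in the real reflection representation of $E_8$, with roots of norm $2$. For $u,v\in\nc{W}$, the space $\Mov(u)$ is spanned by roots, and $u\leq v$ if and only if $\Mov(u)\subseteq\Mov(v)$; see \cite{BrW}. Put
\[
\chi(x,y)=\langle(1-\gamma)^{-1}x,y\rangle,\qquad\beta(x,y)=\chi(x,\gamma^{-8}y).
\]
The fixed space of $K(u)$ is $(1-\gamma)^{-1}\Mov(u)$. Hence $v\leq K(u)$ if and only if $\chi(\Mov(u),\Mov(v))=0$. Since $\gamma^{15}=-1$, the nondegenerate form $\beta$ is symmetric. From now on, \emph{orthogonal} and $\perp$ refer to $\beta$.

The ideal $I$ consists of those $u$ for which $\Mov(u)$ is totally isotropic. Two elements $u,v$ have orthogonal moved spaces if and only if $\varphi(v)\leq K(u)$, so orthogonality is preserved under joins.

Number the Dynkin diagram so that $1,\dots,7$ is a path and $8$ is joined to $5$. Let $\gamma=\gamma_0\gamma_1$, where $\gamma_0$ and $\gamma_1$ are the products of the odd and the even simple reflections. Define $\alpha(x,0)=\alpha_x$ for odd $x$, $\alpha(x,-1)=-\alpha_x$ for even $x$, and $\alpha(x,l+2)=\gamma\alpha(x,l)$. With $l$ taken modulo $30$, this lists every root once up to sign \cite{St}.

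The sum $\alpha(x,l-1)+\alpha(x,l+1)$ equals the sum of the $\alpha(y,l)$ over the neighbors $y$ of $x$. Moreover, $(1-\gamma)^{-1}$ sends $\alpha(x,0)$ for odd $x$, and $\alpha(x,1)$ for even $x$, to the $x$-th fundamental weight. It follows that
\[
\chi(\alpha(x,l),\alpha(y,l'))=H_{xy}(l'-l),
\]
where $H(-1)=0$, $H(0)=1$ and $H(s+1)=AH(s)-H(s-1)$, and $A$ is the adjacency matrix of the diagram. These matrices are symmetric, and $H(s+30)=H(-2-s)=-H(s)$.

Consider two roots $\alpha(x,l)$ and $\alpha(y,l')$ whose indices have distance $\delta\in\{0,\dots,15\}$ in $\Z/30$. Then:
\begin{itemize}
\item their $\beta$-product is $\pm H_{xy}(14-\delta)$;
\item their reflections form an admissible pair in some order if and only if $H_{xy}(\delta)H_{xy}(\delta-2)=0$;
\item their reflections commute if and only if $H_{xy}(\delta)=H_{xy}(\delta-2)$.
\end{itemize}

The recursion gives $(0,0,2,4,6,2,0,2)$ as the diagonal of $H(14)$. So the atoms of $I$ are the $45$ reflections with $x=1,2,7$. We call them $a_l,b_l,g_l$, respectively, with $l$ odd for $b_l$ and even otherwise.

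Two orthogonal atoms are \emph{linked} if they form an admissible pair in some order. The second column of the following table is read off from the recursion. All these nonzero entries equal $1$, except for $H_{22}(10)=2$. The last three columns follow from the second, and together they list the distances at which two distinct atoms are orthogonal.
\begin{center}
\begin{tabular}{c|l|l|l|l}
 & $s\in[0,14]$ with & linked, & linked, not & orthogonal,\\
 & $H_{xy}(s)\neq0$ & commuting & commuting & not linked\\ \hline
$aa$ & $0,10$ & $6,8$ & $2,10,12$ & \\
$ab$ & $1,9,11$ & $7,15$ & $1,9$ & $11$\\
$ag$ & $6,12$ & $0,4,10$ & $6,12,14$ & \\
$bb$ & $0,2,8,10,12$ & & $8$ & $10$\\
$bg$ & $5,7,11,13$ & & $5,11$ & $13,15$\\
$gg$ & $0,6,10,12$ & & $6,10$ & $12$
\end{tabular}
\end{center}

The ten atoms $a_i,g_i$ with $6\mid i$ are pairwise orthogonal, so their join $u_0$ lies in $I$. For $6\mid i$ put
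\[
Y_i=\{a_i,a_{i\pm12},g_i,g_{i\pm6}\},\qquad Z_i=\{a_i,a_{i\pm6},g_i\}.
\]
For each of the other $35$ atoms, its \emph{type} is the set of those among the ten that are orthogonal to it. By the table,
\[
a_{i\pm10}\text{ and }b_{i\pm11}\text{ have type }Y_i,\qquad g_{i\pm10}\text{ and }b_{i+15}\text{ have type }Z_i.
\]
In particular, exactly ten reflections lie below $u_0$. Since $\ell(u_0)\leq4$, the element $u_0$ is a Coxeter element of a parabolic subgroup $A_4$. The space $U=\Mov(u_0)$ therefore satisfies $U^\perp=U$.

Each type is the set of reflections below an element of $[\e,u_0]$, and it has more than three members. So the ten types are the ten coatoms of $[\e,u_0]$, and an atom $t\not\leq u_0$ has $\Mov(t)^\perp\cap U$ equal to the moved space of its type.

We view $[\e,u_0]$ as the lattice of noncrossing partitions of a pentagon, in which the coatoms are the Kreweras complements of the ten chords. The $Y_i$ belong to the sides and the $Z_i$ to the diagonals. Two chords cross if and only if their coatoms share only one reflection, and this happens exactly for the pairs $Z_i,Z_{i+12}$.

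\begin{lemma}\label{lem:gate}
Let $w\in I$.
\begin{enumerate}[(i)]
\item There is a $y\leq u_0$ with $\Mov(y)=\Mov(w)^\perp\cap U$.
\item The space $\Mov(w)\cap U$ is spanned by roots.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The factors of a reduced reflection factorization of $w$ are pairwise linked. An atom of type $Z_i$ and an atom of type $Z_{i+12}$ are never linked, since their distance is $2$, $8$ or $12$ for $gg$, is $7$ or $13$ for $bg$, and is $12$ for $bb$. So the factors outside $[\e,u_0]$ give pairwise noncrossing chords. The roots of these chords span the moved space of their join. The Kreweras complement of that join in $[\e,u_0]$ is the required $y$.

(ii) Let $t\neq t'$ be atoms of the same type. Their distance is $10$ for $aa$ and $gg$, is $1$ or $9$ for $ab$, is $8$ for $bb$, and is $5$ for $bg$. So they are linked and do not commute, and the sum or the difference of their roots is the root $\alpha$ of a third atom.

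Take a root in $U$ that is not orthogonal to $t$ and $t'$. Its $\beta$-product with the root of any atom is $0$ or $\pm1$. By parity, its product with $\alpha$ is $0$. Since $\alpha$ is also orthogonal to the common type, we get $\alpha\in U^\perp=U$. Thus the roots of two atoms of the same type differ, up to sign, by a root in $U$.

If $\ell(w)=4$, then $\Mov(w)=\Mov(w)^\perp$ and (i) applies. So let $\ell(w)\leq3$. Put $M=\Mov(w)\cap U$, let $M_0$ be the span of the roots in $M$, and suppose that $M\neq M_0$. The map $\Mov(w)\to U^*$ given by $\beta$ has kernel $M$. Choose one root for each type that occurs below $w$. These roots span $\Mov(w)/M_0$. Their images are pairwise non-proportional, and they are linearly dependent because $M\neq M_0$.

It follows that at least three types occur, that the image has dimension $2$, and that $\ell(w)=3$ and $M_0=0$. So no type occurs twice. A plane contains the roots of at most three chords. Hence exactly three reflections lie below $w$. They commute and are linked, and the moved spaces of their three types contain a common plane.

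By the table, two of the three are of the form $a_l$, at distance $6$ or $8$. At distance $6$ their types are $Y_i$ and $Y_{i+6}$. Both contain $g_i$ and $g_{i+6}$, and no third type does.

At distance $8$, after shifting indices by a multiple of $6$, the two atoms are $a_2$ and $a_{10}$, of types $Y_{12}$ and $Y_0$. Both types contain $a_0,a_{12},g_6$, so the third type is $Z_6$. The atoms of this type are $g_{16},g_{26},b_{21}$, at distances $14,6,11$ from $a_2$. None of these distances is in the commuting column, which is a contradiction.
\end{proof}

The next labeling imitates the projection onto a fixed maximal subspace in a polar space.

\begin{theorem}\label{thm:e8}
For $W=E_8$ and $\varphi(w)=w^{\gamma^8}$, the poset $\widehat I$ is EL-shellable.
\end{theorem}
\begin{proof}
Let $w\in I$, take $y$ as in Lemma~\ref{lem:gate}(i), and put $w^+=w\vee y\in I$. Since $U^\perp=U$, the space $\Mov(w)+(\Mov(w)^\perp\cap U)$ has dimension $4$. It therefore equals $\Mov(w^+)$, and $w^+$ is maximal in $I$.

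For $w\leq v$ in $I$ we have $\Mov(v)\subseteq\Mov(w)^\perp$, and so
\[
\Mov(w^+)\cap\Mov(v)=\Mov(w)+(\Mov(v)\cap U).
\]
By Lemma~\ref{lem:gate}(ii) this space is spanned by roots. Hence it is the moved space of $w'=w^+\wedge v$.

Call an edge of $I$ \emph{good} if $\dim(\Mov(\cdot)\cap U)$ increases along it, necessarily by one, and \emph{bad} otherwise. Let $\lambda_0(x,y)=x^{-1}y$, with the reflections ordered so that $\lambda_0$ is an EL-labeling of $\nc{W}$ \cite{ABW}. Label good edges by $(0,\lambda_0)$, edges into $\hat1$ by $(1)$, and bad edges by $(2,\lambda_0)$.

Consider an interval $[w,v]$ of $I$. A saturated chain from $w$ to $x\leq v$ has only good edges if and only if $\Mov(x)=\Mov(w)+(\Mov(x)\cap U)$, that is, if and only if $x\leq w'$. A saturated chain from $x$ to $v$ has only bad edges if and only if $\Mov(x)\supseteq\Mov(v)\cap U$, that is, if and only if $x\geq w'$.

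So the only increasing chain is the $\lambda_0$-increasing chain of $[w,w']$ followed by that of $[w',v]$. Any other chain leaves it along an edge with a larger label: either a bad edge replaces a good one, or the comparison takes place within $[w,w']$ or within $[w',v]$.

In $[w,\hat1]$, an increasing chain uses only good edges before its last step. The elements reached from $w$ by good edges form the interval $[w,w^+]$, and $w^+$ is the only maximal element of $I$ among them. So the only increasing chain is the $\lambda_0$-increasing chain of $[w,w^+]$ followed by $\hat1$. It is lexicographically first for the same reason as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Combine Proposition~\ref{prop:rank}, Corollaries~\ref{cor:small} and \ref{cor:springer}, Lemma~\ref{lem:model}, and Theorems~\ref{thm:infinite} and \ref{thm:e8} with the case distinction at the start of this section.
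\end{proof}

\section{EL-Shellability of Invariant $m$-Divisible Noncrossing Partitions}\label{sec:divisible}
We pass from $I$ to $F$ by adapting the construction of Armstrong and Thomas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:pairs} and \ref{lem:fixed}, $F$ is an order ideal of $I^k$. Write $\bar w=w_1\cdots w_k$ for $w\in F$. The map $y\mapsto w_1\cdots w_{k-1}y$ is an isomorphism
\begin{equation}\label{eq:last}
\{y\geq w_k\mid(w_1,\dots,w_{k-1},y)\in F\}\longrightarrow\{u\in I\mid u\geq\bar w\}.
\end{equation}
For an admissible pair $(u,v)$ in $L$, the intervals $[u,uv]$ and $[\e,v]$ of $L$ are isomorphic. So the rank of $w$ in $F$ equals the rank of $\bar w$ in $I$. By \eqref{eq:last}, $w$ is maximal if and only if $\bar w$ is. Thus $\widehat F$ is graded of rank $r+1$.

Let $\lambda$ be an EL-labeling of $\widehat I$. Label an edge $w\lessdot w'$ by $(0,\lambda(\bar w,\bar w'))$ if it changes the last coordinate, and by $(i,\lambda(w_i,w_i'))$ if it changes a coordinate $i<k$. Label an edge $w\lessdot\hat1$ by $(0,\lambda(\bar w,\hat1))$.

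An interval $[w,w']$ of $F$ is the product of the intervals $[w_i,w_i']$. An increasing chain must first raise the last coordinate completely, and then the coordinates $1,\dots,k-1$ in turn. In each phase it must follow the unique $\lambda$-increasing chain of an interval of $I$; for the first phase we use \eqref{eq:last}. So there is exactly one increasing chain.

This chain is lexicographically first. Within each phase its labels are lexicographically first, and a chain that leaves a phase early takes a label with a larger first entry.

In $[w,\hat1]$ the last label has first entry $0$, so an increasing chain changes only the last coordinate. By \eqref{eq:last}, such chains correspond to the chains of $[\bar w,\hat1]$ in $\widehat I$, with matching labels. Hence exactly one of them is increasing, and it is lexicographically first as before.
\end{proof}

\section{Applications}\label{sec:applications}
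We use the cyclic sieving theorem for Armstrong's action, as stated in \cite[Theorem~2]{KM}. If $j$ has order $d$ in $\Z/mh$, it says that $\theta^j$ has
\[
\prod_{d\mid d_i}\frac{mh+d_i}{d_i}
\]
fixed points in $\gnc{W}{m}$.

\begin{corollary}\label{cor:homotopy}
Let $j$ have order $d$ in $\Z/mh$, and let $r$ be the number of degrees of $W$ divisible by $d$. Let $F$ be the fixed subposet of $\theta^j$, with least element $\hat0$. The order complex of $F\setminus\{\hat0\}$ is shellable, and it is homotopy equivalent to a wedge of
\[
\prod_{d\mid d_i}\frac{mh-d_i}{d_i}
\]
spheres of dimension $r-1$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} and \cite{Bj,BjW}, the complex is shellable and is a wedge of $|\mu(\hat0,\hat1)|$ spheres of dimension $r-1$.

Taking successive quotients in each coordinate identifies the multichains $x_1\leq\dots\leq x_l$ of $F$ with the fixed points of $\theta^{lj}$ in $\gnc{W}{lm}$. Their number is therefore $\prod_{d\mid d_i}(lmh+d_i)/d_i$. This polynomial in $l$ is the sum of the zeta polynomials of the intervals $[\hat0,x]$ with $x\in F$. Its value at $l=-1$ is thus $\sum_{x\in F}\mu(\hat0,x)=-\mu(\hat0,\hat1)$.
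\end{proof}

\begin{remark}\label{rem:groups}
By \cite{LS}, the space $X$ of Section~\ref{sec:ideal} is the orbit space of the reflection group induced by $W$ on a maximal fixed space of an element of the coset $W\xi\sigma$. This is the group that we attach to $F$. For $W=E_8$, $m=2$ and $j=15$ it is $G_{31}$.

For $W=G(e,e,p\nu)$, take $m=p$ and $j=1$, and let $\sigma$ send $v_i$ to $v_{i+\nu}$ and fix $v_*$. Then $F\cong Q^e(p\nu-1,p)$ by Lemma~\ref{lem:model}. The coset $W\sigma$ contains the monomial matrices with $\nu$ cycles of length $p$ whose entries have product $\zeta$ along each cycle. The relevant eigenvalue is $\exp(2\pi i/pe)$. Its eigenspace has dimension $\nu$, and the group induced on it is $G(pe,e,\nu)$.
\end{remark}

\begin{example}
The group $G_{31}$ has degrees $8,12,20,24$. The poset of Theorem~\ref{thm:e8} has $714$ elements. After its least element is removed, it is homotopy equivalent to a wedge of
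\[
\frac{52\cdot48\cdot40\cdot36}{8\cdot12\cdot20\cdot24}=78
\]
spheres of dimension three.
\end{example}

Theorem~\ref{thm:main} does not cover the symmetries that reflect the polygon, whose fixed subposets need not be graded. We also do not know a proof of it that avoids the classification.

\end{document}
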